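\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\oop}{\otimes_{A^{\mathrm{op}}}}
\newcommand{\Ae}{A^{\mathrm{e}}}
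\newcommand{\id}{\mathsf{id}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\rightharpoonup}
\newcommand{\Der}{\mathfrak{der}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Crossed products beyond the projective case]{Hopf algebroids and Lie-Rinehart algebras: crossed products beyond the projective case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a surjection of left Hopf algebroids with a unital coring section yields a crossed product over its Hopf kernel, over any commutative ground ring and with no projectivity or flatness assumption. This removes the additional hypotheses from the Blattner-Cohen-Montgomery theorem of Bekaert, Kowalzig, and Saracco; unitality cannot be dropped. The enveloping algebra of an extension of Lie-Rinehart algebras is shown to be a crossed product as soon as the quotient is projective. In characteristic zero, a linear splitting of the extension is always necessary, and it is sufficient if the quotient carries a connection. It is not sufficient in general, as the foliation of three-space by concentric spheres shows. Over a smooth affine variety, it suffices for all extensions exactly when the dimension is at most one.
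\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{State of the art}
A group can be rebuilt from a normal subgroup and the corresponding quotient once a set-theoretic section has been chosen. Blattner, Cohen, and Montgomery \cite[Thm.~4.14]{BCM} found the Hopf algebraic form of this fact: if a surjection $U\to V$ of Hopf algebras has a unital coalgebra section, then $U$ is a crossed product of the Hopf kernel with $V$. Bekaert, Kowalzig, and Saracco \cite{BKS} carried this over to left Hopf algebroids, with a view to algebras of differential operators. Over a field of characteristic zero, they proved the following.

\begin{enumerate}[label=\textbf{(\Alph*)},leftmargin=0.9cm]
\item\label{it:A} \cite[Thm.~2.9]{BKS} Let $\pi\colon U\to V$ be a morphism of left Hopf algebroids over $A$ with a unital coring section $\gamma$. Suppose that $U$ is projective over $A$ through the target map, and that $\gamma$ commutes with right multiplication by source and target. Then $U\simeq B\#_\sigma V$, where $B$ is the left Hopf kernel of $\pi$.
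\item\label{it:B} \cite[Thm.~3.10]{BKS} Let $0\to\n\to\g\to\h\to0$ be an extension of Lie-Rinehart algebras over $A$, all three of them projective as $A$-modules. Then
\begin{equation}\label{eq:I1}\tag{I.1}
\cU_A(\g)\simeq \cU_A(\n)\#_\sigma\,\cU_A(\h).
\end{equation}
\end{enumerate}

In \ref{it:A}, projectivity makes the Takeuchi product associative, and this is used to write down the inverse isomorphism. In \ref{it:B}, it also gives access to Rinehart's Poincar\'e-Birkhoff-Witt (PBW) theorem \cite{Rin}. It excludes many natural examples, such as singular foliations.

Crossed products with bialgebroids are due to B\"ohm and Brzezi\'nski \cite{BB}, who related them to cleft extensions in the presence of an antipode. Han and Schauenburg removed the antipode, for bialgebroids both of whose Hopf-Galois maps are bijective. They did so first under faithful flatness \cite{HS1}, and recently to a large extent without it \cite{HS2}. In these equivalences, an invertibility property of the cleaving map is part of the definition of cleftness. In the situation of \ref{it:A}, such an invertibility is the point that has to be proved.

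\subsection*{Aims and objectives}
We ask which hypotheses in \ref{it:A} and \ref{it:B} are really needed. The ground ring $\K$ is an arbitrary commutative ring. Our first result says that the theorem of \cite{BCM} holds for left Hopf algebroids with no further assumption.

\begin{theorem*}[Theorem \ref{thm:main} and Proposition \ref{prop:unit}]
Let $\pi\colon U\to V$ be a morphism of left bialgebroids over $A$, where $U$ is left Hopf, and let $\gamma$ be a coring section of $\pi$ with $\gamma(1)=1$. Then $b\#v\mapsto b\gamma(v)$ is an isomorphism $B\#_\sigma V\simeq U$ of $\Ae$-rings and right $V$-comodule algebras, for a suitable cocycle $\sigma$. Without the condition $\gamma(1)=1$, there need not be any such isomorphism.
\end{theorem*}

We say that an extension of Lie-Rinehart algebras \emph{decomposes} if \eqref{eq:I1} holds compatibly with the canonical map from $\cU_A(\n)$ and with the coaction of $\cU_A(\h)$.

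\begin{theorem*}[Theorems \ref{thm:proj}, \ref{thm:conn}, and \ref{thm:converse}]
Let $0\to\n\to\g\to\h\to0$ be any extension of Lie-Rinehart algebras over $A$.
\begin{enumerate}[label=(\roman*),leftmargin=0.9cm]
\item If $\h$ is projective over $A$, then the extension decomposes.
\item If $\Q\subseteq\K$ and $\h$ admits a connection, then the extension decomposes if and only if it splits $A$-linearly. The ``only if'' part holds for every $\h$.
\item Let $\Q\subseteq\K$, or let $\h$ be finitely presented over $A$. If all extensions of $\h$ decompose, then $\h$ is projective.
\end{enumerate}
\end{theorem*}

Part (ii) rests on a PBW theorem for arbitrary Lie-Rinehart algebras with a connection (Corollary \ref{cor:pbw}). It contains both Cohn's theorem \cite{Cohn} and the characteristic zero case of Rinehart's. For other non-projective cases of the PBW theorem, see \cite{LOV}.

These results suggest the statement with no hypothesis at all: in characteristic zero, an extension should decompose if and only if it splits $A$-linearly. We disprove it, and we determine the smooth bases over which it holds.

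\begin{theorem*}[Theorem \ref{thm:spheres}, Proposition \ref{prop:flat}, and Theorem \ref{thm:dim}]\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=0.9cm]
\item Let $\K\neq0$ and $A=\K[x_1,x_2,x_3]$, and let $\h\subseteq\Der(A)$ be generated by the infinitesimal rotations. There is an $A$-linearly split extension $\g$ of $\h$ by $A$ such that $\cU_A(\g)$ is not a crossed product of any $A$-ring with $\cU_A(\h)$.
\item In characteristic zero, there is an $A$-linearly split extension of flat Lie-Rinehart algebras that does not decompose.
\item Let $A$ be the coordinate ring of a smooth irreducible affine variety over an algebraically closed field of characteristic zero. All $A$-linearly split extensions over $A$ decompose if and only if $\dim A\leq1$.
\end{enumerate}
\end{theorem*}

For a single extension, Proposition \ref{prop:crit} gives a necessary and sufficient condition in terms of $\cU_A(\g)$. We do not have an intrinsic description of those $\h$ all of whose split extensions decompose.

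\subsection*{Outline}
Notation and two elementary lemmata are collected in \S\ref{sec:prelim}. The theorem on left Hopf algebroids is proved in \S\ref{sec:BCM}. The positive results on Lie-Rinehart algebras and their converses occupy \S\ref{sec:LR}, and the counterexamples \S\ref{sec:examples}. Two computations are deferred to Appendix \ref{sec:tech}.

\section{Preliminaries and first results}\label{sec:prelim}

Algebras are unital algebras over the commutative ring $\K$, and $\ot$ between modules means $\ot_\K$. Lie brackets are alternating. We use Sweedler's notation.

\subsection{Left Hopf algebroids}
Let $A$ be an algebra. An $\Ae$-ring is an algebra $U$ with algebra maps $s\colon A\to U$ and $t\colon A^{\mathrm{op}}\to U$ whose images commute. A map is called \emph{left $s$-linear} if it commutes with left multiplication by $s(A)$, and likewise for $t$ and for the right side. We need three quotients of $M\ot N$:
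\begin{align*}
M\diamond N &: & t(a)m\ot n&=m\ot s(a)n,\\
M\oop N &: & m\,t(a)\ot n&=m\ot t(a)n,\\
M\ot_A N &: & m\,s(a)\ot n&=m\ot s(a)n.
\end{align*}
For $\Ae$-rings $U$ and $V$, the Takeuchi product $U\times_AV\subseteq U\diamond V$ consists of the $\sum u_i\ot v_i$ with $\sum u_it(a)\ot v_i=\sum u_i\ot v_is(a)$ for all $a$. It is an algebra under factorwise multiplication. Iterated Takeuchi products will never be used.

A \emph{left bialgebroid} is an $\Ae$-ring $U$ with an $A$-coring structure $\Delta\colon U\to U\diamond U$, $\eps\colon U\to A$ on the bimodule $a\cdot u\cdot a'=s(a)t(a')u$. One requires that $\Delta$ be an algebra map into $U\times_AU$, that $\eps(1)=1$, and that $\eps(uu')=\eps(u\,s\eps(u'))=\eps(u\,t\eps(u'))$. It is \emph{left Hopf} \cite{Sch} if
\[
\beta\colon U\oop U\to U\diamond U,\qquad u\ot u'\mapsto u_{(1)}\ot u_{(2)}u'
\]
is bijective. We then write $u_+\ot u_-=\beta^{-1}(u\ot1)$. Applying $(\eps\ot\id)\beta$ gives $u_+u_-=s\eps(u)$. Since $\beta$ is right $U$-linear, for every left $U$-module $M$ we obtain a bijection
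\begin{equation}\label{eq:betaM}
\beta_M=\beta\ot_UM\colon U\oop M\to U\diamond M,\qquad u\ot m\mapsto u_{(1)}\ot u_{(2)}m.
\end{equation}

\subsection{Hopf kernels and total integrals}
Let $\pi\colon U\to V$ be a morphism of left bialgebroids over $A$, that is, of $\Ae$-rings and of $A$-corings. The algebra map
\[
\delta=(\id\ot\pi)\Delta\colon U\to U\times_AV
\]
makes $U$ a right $V$-comodule algebra. The \emph{left Hopf kernel} of $\pi$ is the subalgebra
\[
B=\{b\in U\mid\delta(b)=b\ot1\},
\]
which is an $A$-ring through $s$. Borrowing Doi's term \cite{Doi}, we call $\gamma\colon V\to U$ a \emph{total integral} if it is left $s$- and $t$-linear, $\gamma(1)=1$, and $\delta\gamma=(\gamma\ot\id)\Delta$. A unital coring section of $\pi$ is a total integral.

\begin{lemma}\label{lem:auto}
The elements of $B$ commute with $t(A)$. Every total integral is right $t$-linear, and every coring section of $\pi$ is right $s$- and $t$-linear.
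\end{lemma}

\begin{proof}
Applying the counit to $\delta(ut(a))=u_{(1)}\ot\pi(u_{(2)})t(a)$ gives
\[
u\,t(a)=t\eps\big(\pi(u_{(2)})t(a)\big)\,u_{(1)}.
\]
For $u\in B$, the right-hand side is $t(a)u$. For $u=\gamma(v)$, with $\gamma$ colinear and left $t$-linear, it is $\gamma\big(t\eps(v_{(2)}t(a))v_{(1)}\big)=\gamma(vt(a))$. For a coring section, argue in the same way with $u\,s(a)=s\eps(\pi(u_{(1)})s(a))\,u_{(2)}$.
\end{proof}

The first assertion is also in \cite[Lem.~2.7]{BKS}. The last one shows that the linearity conditions in \ref{it:A} are automatic.

\subsection{Crossed products}
We recall the definitions of \cite[\S4]{BB}. Let $s\colon A\to R$ be an $A$-ring. Consider maps $\act\colon V\ot R\to R$ and $\sigma\colon V\oop V\to R$ which are $A$-bimodule maps in their first argument. They are a \emph{weak action} and a \emph{cocycle} if
\begin{gather}
v\act1=\sigma(v,1)=\sigma(1,v)=s\eps(v),\qquad 1\act b=b,\label{eq:c0}\\
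v\act bb'=(v_{(1)}\act b)(v_{(2)}\act b'),\qquad \sigma(v,s(a)w)=(v_{(1)}\act s(a))\,\sigma(v_{(2)},w),\label{eq:c1}\\
\big(v_{(1)}\act(w_{(1)}\act b)\big)\sigma(v_{(2)},w_{(2)})=\sigma(v_{(1)},w_{(1)})(v_{(2)}w_{(2)}\act b),\label{eq:c2}\\
\big(v_{(1)}\act\sigma(w_{(1)},z_{(1)})\big)\sigma(v_{(2)},w_{(2)}z_{(2)})=\sigma(v_{(1)},w_{(1)})\,\sigma(v_{(2)}w_{(2)},z).\label{eq:c3}
\end{gather}
The \emph{crossed product} $R\#_\sigma V$ is then $R\ot_AV$ with multiplication
\[
(b\#v)(b'\#w)=b\,(v_{(1)}\act b')\,\sigma(v_{(2)},w_{(1)})\#v_{(3)}w_{(2)}.
\]
It is an $\Ae$-ring through $a\ot a'\mapsto s(a)\#t(a')$, and a $V$-comodule algebra through $\id\ot\Delta$. The next lemma is the normal basis argument of \cite{DT,BB}, in the form we need.

\begin{lemma}\label{lem:normal}
Let $\gamma$ be a total integral and $I\colon R\to B$ a morphism of $A$-rings. Suppose that
\[
\Phi\colon R\ot_AV\to U,\qquad b\ot v\mapsto I(b)\gamma(v)
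\]
is bijective, and put $E=(\id\ot\eps)\Phi^{-1}$. Then $I$ is bijective. Identifying $R$ with $B$, the formulas
\[
v\act b=E(\gamma(v)b),\qquad\sigma(v,w)=E(\gamma(v)\gamma(w))
\]
define a weak action and a cocycle, and $\Phi\colon B\#_\sigma V\to U$ is an isomorphism of $\Ae$-rings and $V$-comodule algebras.
\end{lemma}

\begin{proof}
The map $\Phi$ is left $R$-linear, left $t$-linear by Lemma \ref{lem:auto}, and colinear. Evaluating on the elements $I(b)\gamma(v)$, we see that $E$ is left $R$-linear and that
\[
EI=\id,\qquad E\gamma=s\eps,\qquad E(t(a)u)=E(u)s(a),\qquad u=IE(u_{(1)})\,\gamma\pi(u_{(2)}).
\]
For $u\in B$ the last identity reads $u=IE(u)$, so $I$ is bijective. For $u=\gamma(v)b$ and $u=\gamma(v)\gamma(w)$ it reads
\begin{equation}\label{eq:straight}
\gamma(v)b=(v_{(1)}\act b)\gamma(v_{(2)}),\qquad\gamma(v)\gamma(w)=\sigma(v_{(1)},w_{(1)})\gamma(v_{(2)}w_{(2)}).
\end{equation}
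The linearity conditions and \eqref{eq:c0} follow from the properties of $E$ and $\gamma$. Now rewrite the products
\[
\gamma(v)bb',\qquad\gamma(v)s(a)\gamma(w),\qquad\gamma(v)\gamma(w)b,\qquad\gamma(v)\gamma(w)\gamma(z)
\]
in both bracketings by means of \eqref{eq:straight}, and apply $E$. This gives, in order, the four identities \eqref{eq:c1}--\eqref{eq:c3}. Finally, $\Phi$ is multiplicative by \eqref{eq:straight}, and $\Phi(s(a)\#t(a'))=s(a)t(a')$.
\end{proof}

\subsection{Lie-Rinehart algebras and their enveloping algebras}\label{ssec:LR}
Let $A$ be commutative. A \emph{Lie-Rinehart algebra} over $A$ is an $A$-module and Lie $\K$-algebra $\g$ with an $A$-linear Lie algebra map $\g\to\Der(A)$, the anchor, such that $[X,aY]=a[X,Y]+X(a)Y$. Morphisms preserve anchors. A \emph{connection on $\g$} is a $\K$-bilinear map $\nabla\colon\g\times\g\to\g$ with
\[
\nabla_{aX}Y=a\nabla_XY,\qquad\nabla_X(aY)=a\nabla_XY+X(a)Y.
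\]

If a Lie algebra $L$ acts on $A$ by derivations, then $A\ot L$ is a Lie-Rinehart algebra, the \emph{transformation algebra}. Take for $L$ the free Lie $\K$-algebra on the set $\g$, which is a free $\K$-module. This shows that every $\g$ is a quotient of a Lie-Rinehart algebra which is free over $A$.

The enveloping algebra $\cU(\g)=\cU_A(\g)$ is the $A$-ring generated by the left $A$-module $\g$, subject to $Xa-aX=X(a)$ and $XY-YX=[X,Y]$. It is a cocommutative left Hopf algebroid with $s=t$, in which $\g$ is primitive and $X_+\ot X_-=X\ot1-1\ot X$; see \cite{KK}. These structure maps come from the universal property, so they exist for every $\g$. We always regard $\cU(\g)$ as a left $A$-module, and thus as an $A$-coalgebra. Let $\cU_m(\g)$ be the $A$-span of the products of at most $m$ elements of $\g$. Let $\cS(\g)$ be the symmetric $A$-algebra, with $\g$ primitive. We shall use three facts.

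\begin{enumerate}[label=(U\arabic*),leftmargin=1.1cm]
\item\label{U1} The canonical surjection $\cS(\g)\to\gr\,\cU(\g)$ is bijective if $\g$ is projective over $A$ \cite[Thm.~3.1]{Rin}.
\item\label{U2} If $\g\to\h$ is surjective with kernel $\mf k$, then $\cU(\h)=\cU(\g)/\mf k\,\cU(\g)$. Indeed, $\mf k$ is a Lie ideal which commutes with $A$, so $\mf k\,\cU(\g)$ is a two-sided ideal, and the universal property applies.
\item\label{U3} An $A$-linear map $f$ from $\cU(\g)$ to an $A$-algebra with $f(1)=1$ is convolution invertible, because the $m$-th convolution power of $\eps-f$ vanishes on $\cU_{m-1}(\g)$.
\end{enumerate}

\section{The Blattner-Cohen-Montgomery theorem for arbitrary left Hopf algebroids}\label{sec:BCM}

In \S\ref{ssec:psi} and \S\ref{ssec:main}, $\pi\colon U\to V$ is a morphism of left bialgebroids over an arbitrary algebra $A$, $U$ is left Hopf, and $\gamma$ is a unital coring section of $\pi$. We put $e=\gamma\pi$. By Lemma \ref{lem:auto}, $\gamma$ and $e$ are $s$- and $t$-linear on both sides.

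\subsection{Inverting the section}\label{ssec:psi}
For Hopf algebras, $\gamma$ is inverted by composing it with the antipode. Here we invert a Hopf-Galois map instead. Let $M$ be one of the right $V$-comodules $V$, $U$, and $U\diamond V$; on the last one, $V$ coacts and $t(A)$ acts through the second factor. Consider
\[
\psi_M\colon M\oop U\to M\diamond U,\qquad m\ot u\mapsto m_{[0]}\ot\gamma(m_{[1]})u.
\]
This map is right $U$-linear, and it is natural with respect to colinear maps that are $t$-linear on both sides. Maps of this kind are known to be bijective under flatness assumptions, see \cite[\S3.1]{HS1}. Our substitute for flatness is the following version of Doi's splitting of the coaction \cite{Doi}.

\begin{lemma}\label{lem:r}
The map $\delta\colon U\to U\diamond V$ has a colinear retraction $r$ which is $t$-linear on both sides.
\end{lemma}

\begin{proof}
Regard $V$ as a left $U$-module through $\pi$. By \eqref{eq:betaM} and the $t$-linearity of $\gamma$, there is a unique map $r\colon U\diamond V\to U$ with
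\[
r\big(u_{(1)}\ot\pi(u_{(2)})v\big)=u\gamma(v).
\]
Taking $v=1$ gives $r\delta=\id$. Replacing $v$ by $vt(a)$, or $u$ by $t(a)u$, gives the two linearity properties. For colinearity, fix a representative of $\Delta(v)$ in $V\ot V$ and compute
\[
r\big(u_{(1)}\ot\pi(u_{(2)})v_{(1)}\big)\ot\pi(u_{(3)})v_{(2)}=u_{(1)}\gamma(v_{(1)})\ot\pi(u_{(2)})v_{(2)}=\delta(u\gamma(v)).\qedhere
\]
\end{proof}

The counit also gives a retraction of $\delta$, but in general that one is neither colinear nor right $t$-linear.

\begin{lemma}\label{lem:psi}
The maps $\psi_V$ and $\psi_U$ are bijective.
\end{lemma}

\begin{proof}
Since $\gamma$ is a coring map,
\begin{equation}\label{eq:square}
\beta\circ(\gamma\ot\id)=(\gamma\ot\id)\circ\psi_V.
\end{equation}
Both maps $\gamma\ot\id$ are split by $\pi\ot\id$. Hence $\psi_V$ is injective.

Let $y\in V\diamond U$ and put $x=\beta^{-1}(\gamma\ot\id)(y)$. By coassociativity,
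\[
(\id\ot\beta)(\Delta\ot\id)(x)=(\Delta\ot\id)\beta(x)=(\gamma\ot\gamma\ot\id)(\Delta\ot\id)(y)
\]
in $U\diamond U\diamond U$. The right-hand side is fixed by $e$ acting on the first factor, and this operator commutes with the bijection $\id\ot\beta$. So it also fixes $(\Delta\ot\id)(x)\in U\diamond U\oop U$, and therefore $(\delta\ot\id)(x)\in U\diamond V\oop U$. As $(e\ot\id)\delta=\delta e$, this means that
\[
(\delta\ot\id)(e\ot\id)(x)=(\delta\ot\id)(x).
\]
Since $r$ is right $t$-linear, we may apply $r\ot\id$, and we find $(e\ot\id)(x)=x$. Thus $x=(\gamma\ot\id)(x')$ for some $x'\in V\oop U$, and \eqref{eq:square} gives $\psi_V(x')=y$.

So $\psi_V$ is bijective. It is left $s$-linear, and $\psi_{U\diamond V}=\id\ot\psi_V$ is therefore bijective too. By Lemma \ref{lem:r} and naturality, $\psi_U$ is a retract of $\psi_{U\diamond V}$. A retract of a bijection is a bijection.
\end{proof}

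\subsection{The crossed product decomposition}\label{ssec:main}

\begin{theorem}\label{thm:main}
Let $\pi\colon U\to V$ be a morphism of left bialgebroids over $A$, where $U$ is left Hopf. Let $\gamma$ be a coring section of $\pi$ with $\gamma(1)=1$, and let $B$ be the left Hopf kernel of $\pi$. Then there is a cocycle $\sigma\colon V\oop V\to B$ for the weak action $v\act b=\gamma(v)_+\,b\,\gamma(v)_-$ such that
\[
\Phi\colon B\#_\sigma V\to U,\qquad b\#v\mapsto b\gamma(v)
\]
is an isomorphism of $\Ae$-rings and right $V$-comodule algebras.
\end{theorem}

\begin{proof}
Let $\mu\colon U\oop U\to U$ be the multiplication, and put $\varphi(u)=\mu\psi_U^{-1}(u\ot1)$. Then $\mu\psi_U^{-1}(u\ot u')=\varphi(u)u'$, so that
\begin{equation}\label{eq:phi}
\varphi(t(a)u)=\varphi(u)s(a),\qquad\varphi(u_{(1)})\,e(u_{(2)})=u.
\end{equation}

We first show that $\varphi(U)\subseteq B$, using the following remark. Let $P$ be a right $U$-module, and let $f\colon U\to P$ be a linear map with $f(t(a)u)=f(u)s(a)$. Then $f$ is determined by the map $u\mapsto f(u_{(1)})e(u_{(2)})$. Indeed, $u\ot u'\mapsto f(u)u'$ is a right $U$-linear map on $U\diamond U$, and $\psi_U$ is surjective.

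Take $P=U$ and compare $u\mapsto t(a)\varphi(u)$ with $u\mapsto\varphi(u)t(a)$. By \eqref{eq:phi}, applied to $t(a)u$ and to $u$,
\[
\varphi(u_{(1)})t(a)e(u_{(2)})=\varphi(u_{(1)})e(t(a)u_{(2)})=t(a)u=t(a)\varphi(u_{(1)})e(u_{(2)}).
\]
So $\varphi(u)$ commutes with $t(A)$, and hence $\varphi(u)\ot1\in U\times_AV$. Next take $P=U\times_AV$, a right $U$-module through $\delta$, and compare $\delta\varphi$ with $\varphi\ot1$. We have
\[
(\varphi(u_{(1)})\ot1)\,\delta e(u_{(2)})=\varphi(u_{(1)})e(u_{(2)})\ot\pi(u_{(3)})=\delta(u)=\delta\varphi(u_{(1)})\,\delta e(u_{(2)}),
\]
where the second expression is well defined because $\varphi(U)$ commutes with $t(A)$. Hence $\delta\varphi=\varphi\ot1$, as claimed.

For $b,b'\in B$, the map $v\mapsto b\gamma(v)b'$ from $V$ to $U$ is colinear, and it is $t$-linear on both sides. By \eqref{eq:square}, $(\gamma\ot\id)\psi_V^{-1}(v\ot1)=\gamma(v)_+\ot\gamma(v)_-$. Naturality of $\psi$ thus gives
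\begin{equation}\label{eq:adj}
\varphi(b\gamma(v)b')=b\,\gamma(v)_+\,b'\,\gamma(v)_-,\qquad\text{in particular}\qquad\varphi(b\gamma(v))=b\,s\eps(v).
\end{equation}
Define $\Psi\colon U\to B\ot_AV$ by $\Psi(u)=\varphi(u_{(1)})\ot\pi(u_{(2)})$. Then $\Phi\Psi=\id$ by \eqref{eq:phi}, and
\[
\Psi\Phi(b\ot v)=\varphi(b\gamma(v_{(1)}))\ot v_{(2)}=b\ot v
\]
by \eqref{eq:adj}. Lemma \ref{lem:normal} now applies, with $E=\varphi$. It gives the cocycle $\sigma(v,w)=\varphi(\gamma(v)\gamma(w))$, and \eqref{eq:adj} identifies the weak action.
\end{proof}

\subsection{The condition $\gamma(1)=1$}
A coalgebra section of a Hopf algebra map can always be made unital, by multiplying it with the inverse of the grouplike element $\gamma(1)$. For left Hopf algebroids, unitality is a real condition.

\begin{proposition}\label{prop:unit}
Over every field there is a morphism $U\to V$ of finite-dimensional left Hopf algebroids which has a coring section, but for which $U$ is not isomorphic as an $\Ae$-ring to any crossed product $R\#_\sigma V$.
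\end{proposition}

The example is constructed in \S\ref{ssec:unit}.

\section{Crossed product decomposition of universal enveloping algebras}\label{sec:LR}

From now on $A$ is commutative, and
\begin{equation}\label{eq:ses}
0\to\n\to\g\xrightarrow{\ \pi\ }\h\to0
\end{equation}
is an exact sequence of Lie-Rinehart algebras over $A$. We write $N=\cU(\n)$, $U=\cU(\g)$, and $V=\cU(\h)$, with induced maps $I\colon N\to U$ and $\Pi\colon U\to V$. The anchor of $\n$ vanishes, so $N$ is a Hopf algebra over $A$. Checking on generators, we see that $I(N)$ lies in the left Hopf kernel $B$ of $\Pi$. We abbreviate $I(b)u$ to $bu$.

\subsection{A general criterion}

\begin{definition}\label{def:dec}
The extension \eqref{eq:ses} \emph{decomposes} if there are a crossed product $N\#_\sigma V$ and an isomorphism $\Phi\colon N\#_\sigma V\to U$ of $V$-comodule algebras with $\Phi(b\#1)=I(b)$.
\end{definition}

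By Lemma \ref{lem:normal}, this happens if and only if there is a total integral $\Gamma\colon V\to U$ for which $b\ot v\mapsto b\Gamma(v)$ is a bijection $N\ot_AV\to U$. In that case $I$ identifies $N$ with $B$. The following criterion is proved by dualising the argument of Doi and Takeuchi \cite{DT} for cleft comodule algebras.

\begin{proposition}\label{prop:crit}
The extension \eqref{eq:ses} decomposes if and only if there is a left $N$-linear map $\rho\colon U\to N$ with $\rho(1)=1$.
\end{proposition}

\begin{proof}
If the extension decomposes, take $\rho=(\id\ot\eps)\Phi^{-1}$. Conversely, let $\bar\rho$ be the convolution inverse of $\rho$, which exists by \ref{U3}. The action $N\ot_AU\to U$ is a map of $A$-coalgebras. In the convolution algebra $\Hom_A(N\ot_AU,N)$, the element $b\ot u\mapsto\rho(bu)=b\rho(u)$ is therefore inverted both by $\bar\rho(bu)$ and by $\bar\rho(u)S(b)$, where $S$ is the antipode of $N$. So these two maps agree.

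It follows that $G(u)=\bar\rho(u_{(1)})u_{(2)}$ satisfies $G(bu)=\eps(b)G(u)$. By \ref{U2}, $G=\Gamma\Pi$ for an $A$-linear map $\Gamma\colon V\to U$. We have $G(1)=1$, $\delta G(u)=G(u_{(1)})\ot\Pi(u_{(2)})$, and $\rho G=\eps$. Hence $\Gamma$ is a total integral, and $u\mapsto\rho(u_{(1)})\ot\Pi(u_{(2)})$ is inverse to $b\ot v\mapsto b\Gamma(v)$.
\end{proof}

\subsection{Projective quotients}
Let $\gamma\colon\h\to\g$ be an $A$-linear section of $\pi$. We call an $A$-linear map $\theta\colon\cS(\h)\to U$ \emph{adapted to $\gamma$} if $\theta(1)=1$ and
\[
\theta(X_1\cdots X_m)\equiv\gamma(X_1)\cdots\gamma(X_m)\mod\cU_{m-1}(\g)
\]
for all $m\geq1$ and $X_i\in\h$. We then put
\[
\Theta\colon N\ot_A\cS(\h)\to U,\qquad b\ot w\mapsto b\,\theta(w).
\]
Note that $\Pi\theta$ is adapted to the identity of $\h$, for the extension with kernel zero.

\begin{lemma}\label{lem:relPBW}
If $\h$ is projective and $\theta$ is adapted to $\gamma$, then $\Theta$ and $\Pi\theta$ are bijective.
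\end{lemma}

\begin{proof}
It is enough to treat $\Theta$, since $\Pi\theta$ is the case $\n=0$. Each $\cS^m(\h)$ is projective.

Suppose first that $\g$ is projective. Then so is its summand $\n$. Filter $N\ot_A\cS(\h)$ by total degree. By \ref{U1}, $\gr\,\Theta$ is the isomorphism $\cS(\n)\ot_A\cS(\h)\to\cS(\g)$ induced by $\g=\n\oplus\gamma(\h)$. So $\Theta$ is bijective.

In general, choose a surjection $p\colon\mf f\to\g$ of Lie-Rinehart algebras with $\mf f$ free over $A$. Put $\mf r=\ker(\pi p)$ and $\mf k=\ker p$, so that $\n=\mf r/\mf k$. Lift $\gamma$ to $\tilde\gamma\colon\h\to\mf f$. By projectivity of the $\cS^m(\h)$, there is a map $\theta'\colon\cS(\h)\to\cU(\mf f)$ adapted to $\tilde\gamma$. The difference $\theta-\cU(p)\theta'$ sends $\cS^m(\h)$ to $\cU_{m-1}(\g)$, and so it lifts to $\cU_{m-1}(\mf f)$. Adding these lifts to $\theta'$ gives a lift of $\theta$ adapted to $\tilde\gamma$. By the first case, it defines an isomorphism
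\[
\cU(\mf r)\ot_A\cS(\h)\simeq\cU(\mf f)
\]
of left $\cU(\mf r)$-modules. Apply the functor $M\mapsto M/\mf kM$. By \ref{U2}, used for $\mf r\to\n$ and for $\mf f\to\g$, the resulting isomorphism is $\Theta$.
\end{proof}

\begin{theorem}\label{thm:proj}
Over any ground ring, every extension \eqref{eq:ses} with $\h$ projective decomposes. More precisely, every $A$-linear section $\gamma$ of $\pi$ extends to a unital coring section $\Gamma$ of $\Pi$, and $b\#v\mapsto b\Gamma(v)$ is an isomorphism
\[
\cU_A(\n)\#_\sigma\,\cU_A(\h)\simeq\cU_A(\g).
\]
\end{theorem}

\begin{proof}
We combine the ordered monomials of \cite[Ex.~4.20]{BCM} with a dual basis, as used for symmetrisation in \cite{BKS}. Let $(X_i,\lambda_i)$ be a dual basis of $\h$, indexed by a totally ordered set. The map $X\mapsto\sum\lambda_i(X)z_i$ extends to a bialgebra map from $\cS(\h)$ to the polynomial algebra $A[z_i]$, in which the $z_i$ are primitive. The $A$-linear map
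\[
A[z_i]\to U,\qquad z_{i_1}\cdots z_{i_m}\mapsto\gamma(X_{i_1})\cdots\gamma(X_{i_m})\qquad(i_1\leq\dots\leq i_m)
\]
is a coalgebra map, because subwords of ordered words are ordered. The composite $\theta\colon\cS(\h)\to U$ is thus a coalgebra map. It is adapted to $\gamma$, since $\gr\,U$ is a commutative $A$-algebra.

By Lemma \ref{lem:relPBW}, $\Gamma=\theta(\Pi\theta)^{-1}$ is a unital coring section extending $\gamma$, and $b\ot v\mapsto b\Gamma(v)$ is bijective. Lemma \ref{lem:normal} concludes the proof.
\end{proof}

\subsection{Quotients with a connection}
In characteristic zero, projectivity can be replaced by a much weaker condition.

\begin{example}\label{ex:conn}
A projective $\h$ has the connection $\nabla_XY=\sum X(\lambda_i(Y))X_i$. It restricts to the subalgebra $\mf a\h$ for every ideal $\mf a\subseteq A$.

Suppose only that the image of the anchor of $\h$ is projective. Then $\h=\mf k\oplus P$, where $\mf k$ is the kernel of the anchor and $P$ is projective. We get a connection by setting $\nabla_XY=[X,Y]$ for $Y\in\mf k$, and by using a dual basis of $P$ as above for $Y\in P$.
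\end{example}

\begin{theorem}\label{thm:conn}
Let $\Q\subseteq\K$. If $\h$ admits a connection and $\pi$ has an $A$-linear section $\gamma$, then the conclusions of Theorem \ref{thm:proj} hold.
\end{theorem}

\begin{proof}
As before, it suffices to find a coalgebra map $\theta$ adapted to $\gamma$ such that $\Theta$ and $\Pi\theta$ are bijective. We use symmetrised higher covariant derivatives, as Laurent-Gengoux, Sti\'enon, and Xu \cite{LSX} do for Lie algebroids. We then deduce bijectivity from the free case by naturality, in the manner of \cite{DoTa}.

Let $\cT(\h)$ be the tensor $A$-algebra of $\h$, with $\h$ primitive. Extend $\nabla_X$ to a derivation of $\cT(\h)$ which acts on $A$ by the anchor. Define $D\colon\cT(\h)\to U$ recursively by
\[
D(a)=a,\qquad D(Xw)=\gamma(X)D(w)-D(\nabla_Xw).
\]
The right-hand side is $A$-linear in $X$. It is $A$-linear in $w$ as well, since the two terms $X(a)D(w)$ cancel. So $D$ is well defined and $A$-linear, and $\eps D=\eps$ by induction. Let $w$ be homogeneous, with $\Delta w=\sum w'\ot w''$. Then $\Delta\nabla_Xw=\sum(\nabla_Xw'\ot w''+w'\ot\nabla_Xw'')$. If $D$ is comultiplicative in the degree of $w$, it follows that
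\begin{align*}
\Delta D(Xw)&=\sum\big(\gamma(X)Dw'-D\nabla_Xw'\big)\ot Dw''+\sum Dw'\ot\big(\gamma(X)Dw''-D\nabla_Xw''\big)\\
&=(D\ot D)\Delta(Xw).
\end{align*}
Hence $D$ is a coalgebra map. So is the symmetrisation $\cS(\h)\to\cT(\h)$, as one checks on the powers $X^m$, which span $\cS(\h)$. Let $\theta$ be the composite of the two. It is adapted to $\gamma$, and it is natural for morphisms of extensions that preserve $\gamma$ and $\nabla$. In particular, $\Pi\theta$ is the map obtained for $\n=0$, and we only need to prove that $\Theta$ is bijective.

For a Lie-Rinehart algebra $\mf l$ with a connection, let $F(\mf l)$ be the transformation algebra $A\ot_\Q\mf l$, with the connection
\[
\nabla_{a\ot X}(a'\ot Y)=aa'\ot\nabla_XY+aX(a')\ot Y.
\]
It is free over $A$, and multiplication $F(\mf l)\to\mf l$ is a surjective morphism preserving connections. Put $\h_0=F(\h)$ and $\h_1=F(\h_0\times_\h\h_0)$. There are two evident maps $d_0,d_1\colon\h_1\to\h_0$ over $\h$. The pullbacks $\g_i=\g\times_\h\h_i$ are extensions of $\h_i$ by $\n$, with sections induced by $\gamma$. The corresponding maps $\Theta_0$ and $\Theta_1$ are bijective by Lemma \ref{lem:relPBW}. Since $\cU(\g_0)\to U$ is surjective, so is $\Theta$.

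Write $d_0,d_1$ also for all induced maps. The map $(d_0,d_1)\colon\g_1\to\g_0\times_\g\g_0$ is surjective. Thus every $u\in\cU(\g_0)$ equals $d_0\tilde u=d_1\tilde u$ for some $\tilde u\in\cU(\g_1)$, since this is true for generators. Consequently $(d_0-d_1)\,\cU(\g_1)$ is an ideal of $\cU(\g_0)$. It contains the image of $\ker(\g_0\to\g)$, so by \ref{U2} it is the kernel of $\cU(\g_0)\to U$.

Now let $\Theta(x)=0$, and lift $x$ to $x_0\in N\ot_A\cS(\h_0)$. For some $x_1\in N\ot_A\cS(\h_1)$ we have
\[
\Theta_0(x_0)=(d_0-d_1)\Theta_1(x_1)=\Theta_0(d_0-d_1)(x_1).
\]
Hence $x_0=(d_0-d_1)(x_1)$, and therefore $x=0$.
\end{proof}

\begin{corollary}\label{cor:pbw}
Let $\Q\subseteq\K$. For any Lie-Rinehart algebra $\h$, the following are equivalent:
\begin{enumerate}[label=(\roman*),leftmargin=0.9cm]
\item $\h$ admits a connection;
\item there is a coalgebra isomorphism $\cS(\h)\to\cU(\h)$ adapted to the identity of $\h$;
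\item the canonical map $\h\to\cU(\h)$ has an $A$-linear retraction.
\end{enumerate}
In this case $\cS(\h)\simeq\gr\,\cU(\h)$.
\end{corollary}

\begin{proof}
The preceding proof gives (i)$\Rightarrow$(ii), and projection onto $\cS^1(\h)$ gives (ii)$\Rightarrow$(iii). If $p$ is a retraction as in (iii), then $\nabla_XY=p(XY)$ is a connection. Finally, an adapted map sends $\bigoplus_{j\leq m}\cS^j(\h)$ onto $\cU_m(\h)$, by induction on $m$. If it is bijective, then so is its associated graded map.
\end{proof}

For a zero anchor and $\nabla=0$, this is Cohn's theorem \cite{Cohn}.

\subsection{Converse statements}

\begin{theorem}\label{thm:converse}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=0.9cm]
\item If $\Q\subseteq\K$, then every extension that decomposes splits $A$-linearly.
\item Let $\Q\subseteq\K$, or let $\h$ be finitely presented over $A$. Then all extensions of $\h$ decompose if and only if $\h$ is projective.
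\end{enumerate}
\end{theorem}

\begin{proof}
(i): Since $\n$ has the zero connection, Corollary \ref{cor:pbw} provides a retraction $N\to\n$. With $\rho$ as in Proposition \ref{prop:crit}, the composite $\g\to U\xrightarrow{\rho}N\to\n$ is $A$-linear and restricts to the identity on $\n$.

(ii): One implication is Theorem \ref{thm:proj}. For the other, choose an extension \eqref{eq:ses} with $\g$ free over $A$, and suppose that it decomposes. If $\Q\subseteq\K$, then $\h$ is a summand of $\g$ by (i).

In general, let $\kappa$ be a residue field of $A$. The map $\kappa\ot_A\n\to\kappa\ot_AN=\cU_\kappa(\kappa\ot_A\n)$ is injective by the PBW theorem over $\kappa$. The map $\kappa\ot_AN\to\kappa\ot_AU$ is split by $\rho$. Their composite factors through $\kappa\ot_A\g$, so $\kappa\ot_A\n\to\kappa\ot_A\g$ is injective. Hence $\mathrm{Tor}_1^A(\kappa,\h)=0$. A finitely presented module with this property for all $\kappa$ is projective.
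\end{proof}

\section{Geometric counterexamples}\label{sec:examples}

\subsection{Extensions with rotational symmetry}\label{ssec:model}
All our examples violate the following necessary condition.

\begin{lemma}\label{lem:f}
If $\n$ is abelian and \eqref{eq:ses} decomposes, then there is an $A$-linear map $f\colon U\to\n$ with
\begin{equation}\label{eq:f}
f(mu)=\eps(u)\,m\qquad\text{for all }m\in\n,\ u\in U.
\end{equation}
\end{lemma}

\begin{proof}
Here $N=\cS(\n)$. Let $p\colon N\to\n$ be the projection, and put $f(b\Gamma(v))=\eps\Gamma(v)\,p(b)$. Then use $p(mb)=\eps(b)m$ and $\eps(b\Gamma(v))=\eps(b)\,\eps\Gamma(v)$.
\end{proof}

Let $\mf s$ be the Lie $\K$-algebra with basis $J_1,J_2,J_3$ and bracket $[J_i,J_j]=\sum_k\epsilon_{ijk}J_k$, where $\epsilon_{ijk}$ is the Levi-Civita symbol. A \emph{vector} in an $\mf s$-module is a triple $(y_1,y_2,y_3)$ with $J_iy_j=\sum_k\epsilon_{ijk}y_k$.

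Let $\mf s$ act by derivations on a commutative algebra $C$, and let $\mf t=C\ot\mf s$ be the transformation algebra. Let $\n$ be a $\cU_C(\mf t)$-module, regarded as an abelian Lie algebra. Suppose that we are given vectors $(\mu_i)$ in $C$ and $(y_i)$ in $\n$ such that
\[
\Omega=\textstyle\sum_i\mu_iJ_i\in\mf t\quad\text{acts as zero on $C$ and on $\n$.}
\]
Put $q=\sum_i\mu_iy_i$. By antisymmetry of $\epsilon_{ijk}$, both $\Omega$ and $q$ commute with $\mf s$. So they are central in the semi-direct sum $\n\rtimes\mf t$, and they have zero anchor. We obtain Lie-Rinehart algebras
\[
\g_C=(\n\rtimes\mf t)/C(\Omega-q),\qquad\h_C=\mf t/C\Omega
\]
over $C$. The $C$-linear automorphism of $\n\oplus\mf t$ which fixes $\n$ and sends $J_i$ to $J_i-y_i$ takes $\Omega$ to $\Omega-q$. Therefore
\begin{equation}\label{eq:model}
0\to\n\to\g_C\to\h_C\to0
\end{equation}
is exact, and $J_i\mapsto J_i-y_i$ is a $C$-linear section.

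In $\cU_C(\g_C)$ we have $\Omega u=qu$ for every $u$. Any $C$-linear map $f$ with property \eqref{eq:f} thus satisfies
\begin{equation}\label{eq:key}
\textstyle\sum_i\mu_i\,f(J_iu)=\eps(u)\sum_i\mu_iy_i\qquad\text{for all }u\in\cU_\K(\mf s).
\end{equation}
The obstruction to solving this equation is the following.

\begin{lemma}\label{lem:homothety}
Let $\K\neq0$. There are no linear forms $\phi_1,\phi_2,\phi_3\colon\cU_\K(\mf s)\to\K$ such that
\[
\textstyle\sum_{i,j}\phi_j(J_iu)\,z_iz_j=\eps(u)(z_1^2+z_2^2+z_3^2)
\]
in $\K[z_1,z_2,z_3]$ for all $u\in\cU_\K(\mf s)$.
\end{lemma}

The proof is in \S\ref{ssec:homothety}. Over $\mathbb R$, the lemma says that the round three-sphere has no infinitesimal dilation, not even formally.

\subsection{The foliation by concentric spheres}\label{ssec:spheres}
Take $C=A=\K[x_1,x_2,x_3]$, with the action for which $(x_i)$ is a vector, and let $\mu_i=x_i$. The element $\sum a_iJ_i$ has zero anchor if and only if $a_ix_k=a_kx_i$ for all $i,k$, that is, if and only if it lies in $A\Omega$. So $\h=\h_A$ is the module of vector fields generated by the infinitesimal rotations.

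Let $\n=Ac$ be free on an $\mf s$-invariant generator $c$, let $y_i=x_ic$, and put $\g=\g_A$. The curvature of the section of \eqref{eq:model} is $\tau(J_i,J_j)=-\sum_k\epsilon_{ijk}x_kc$. Up to sign, this is the Kirillov-Kostant-Souriau form on the spheres.

\begin{theorem}\label{thm:spheres}
Let $\K\neq0$. The $A$-linearly split extension $0\to Ac\to\g\to\h\to0$ does not decompose. Moreover, $\Pi\colon\cU(\g)\to\cU(\h)$ has no $A$-linear section, and $\cU(\g)$ is not isomorphic, as an $A$-ring and $\cU(\h)$-comodule algebra, to any crossed product $R\#_\sigma\,\cU(\h)$.
\end{theorem}

\begin{proof}
Suppose that an $A$-linear map $f$ satisfies \eqref{eq:f}. Let $\phi_j(u)$ be the coefficient of $x_jc$ in $f(u)$. The quadratic part of \eqref{eq:key} contradicts Lemma \ref{lem:homothety}. So no such $f$ exists, and the extension does not decompose, by Lemma \ref{lem:f}.

Put $W=\cU(\mf t)$. Then $U=W[c]/(\Omega-q)$, where $c$ and $\Omega-q$ are central in $W[c]$ and $q$ is a multiple of $c$. The symbol $\sum x_iJ_i$ of $\Omega$ is not a zero divisor in the polynomial ring $\gr\,W$, so $\Omega$ is not a zero divisor in $W$. If $cu=(\Omega-q)w$ in $W[c]$, then setting $c=0$ shows that $c$ divides $w$, whence $u\in(\Omega-q)$. Thus $c$ is not a zero divisor in $U$. Also $\ker\Pi=cU$ by \ref{U2}.

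Suppose that $\Gamma$ is an $A$-linear section of $\Pi$. For each $u$ there is then a unique $u'$ with $u-\Gamma\Pi(u)=cu'$. The map $f(u)=\eps(u')c$ is $A$-linear and satisfies \eqref{eq:f}, a contradiction.

Finally, an isomorphism with $R\#_\sigma V$ would give a total integral $\Gamma_0(v)=1\#v$. Applying $\eps\ot\id$ to the colinearity relation gives $\Pi\Gamma_0(v)=\eps\Gamma_0(v_{(1)})\,v_{(2)}$. By \ref{U3}, $\Pi\Gamma_0$ is bijective. Then $\Gamma_0(\Pi\Gamma_0)^{-1}$ would be an $A$-linear section of $\Pi$.
\end{proof}

The first paragraph of the proof uses only Taylor coefficients at the origin. So the analogous extension over $C^\infty(\mathbb R^3)$ does not decompose either.

\subsection{Flat Lie-Rinehart algebras}
In \ref{it:B}, projectivity cannot be weakened to flatness, even if a splitting is given.

\begin{proposition}\label{prop:flat}
There are a noetherian $\Q$-algebra $A$ and an $A$-linearly split extension $0\to A\to\g'\to\h'\to0$, with $\g'$ and $\h'$ flat over $A$, which does not decompose.
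\end{proposition}

\begin{proof}
Take the example of \S\ref{ssec:spheres} over $\K=\Q[z]_{(z)}$, and let $\hat\K=\Q[[z]]$. The $\K$-module $\hat\K/\K$ is torsion-free, hence flat. A $\K$-linear map $\hat\K\to\K$ is $z$-adically continuous, so it is multiplication by a scalar. This scalar annihilates $\hat\K/\K\neq0$. Hence $\Hom_\K(\hat\K,\K)=0$.

Let $\mf t$ act on $K=A\ot\hat\K$ through the first factor, and put
\[
\h'=(K\rtimes\mf t)/A(\Omega-1\ot1).
\]
As an $A$-module, $\h'$ is an extension of $A\ot(\hat\K/\K)$ by $\mf t$, so it is flat. There is a surjection $\h'\to\h$ with kernel $K$. The pullback $\g'=\g\times_\h\h'$ is a linearly split extension of $\h'$ by $Ac$, so it is flat too, and $\g'\to\g$ is surjective with kernel $K$.

Suppose that this extension decomposes, and let $f\colon\cU(\g')\to Ac$ be as in Lemma \ref{lem:f}. For fixed $u$, the map $\lambda\mapsto f((1\ot\lambda)u)$ is a $\K$-linear map from $\hat\K$ to a free $\K$-module. So it vanishes. Hence $f$ kills $K\,\cU(\g')$, and by \ref{U2} it descends to a map on $\cU(\g)$ with property \eqref{eq:f}. This was excluded in the proof of Theorem \ref{thm:spheres}.
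\end{proof}

\subsection{Smooth affine varieties}

\begin{theorem}\label{thm:dim}
Let $\K$ be an algebraically closed field of characteristic zero, and let $A$ be the coordinate ring of a smooth irreducible affine variety of dimension $d$. All $A$-linearly split extensions of Lie-Rinehart algebras over $A$ decompose if and only if $d\leq1$.
\end{theorem}

\begin{proof}
The module $\mf d=\Der(A)$ is finitely generated and projective. If $d\leq1$, then $A$ is hereditary, so every submodule of $\mf d$ is projective. Example \ref{ex:conn} and Theorem \ref{thm:conn} then apply.

Let $d\geq2$. We first build an extension \eqref{eq:model} over an artinian algebra. The Lie algebra $\mf s\simeq\mf{sl}_2$ acts on $\K[x_1,x_2]$ by linear vector fields. The quadratic forms are a copy of the adjoint representation, so they have a basis $(\mu_i)$ which is a vector. The derivation $\sum\mu_iJ_i$ maps linear forms equivariantly to cubic forms, so it vanishes by Schur's lemma. Put
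\[
C=\K[x_1,x_2]/(x_1,x_2)^3,\qquad\n=(Cy_1\oplus Cy_2\oplus Cy_3)/\langle\mu_iy_j-\mu_jy_i\rangle,
\]
where $\mf t$ acts so that $(y_i)$ is a vector. The relations span an $\mf s$-stable submodule, and $\Omega y_j=\sum_{i,k}\epsilon_{ijk}\mu_iy_k=0$ in $\n$. So the assumptions of \S\ref{ssec:model} hold.

Grade $\n$ by $\deg x_i=1$ and $\deg y_j=0$. The map $\mu_iy_j\mapsto z_iz_j$ identifies its part of degree two with the quadratic forms in $z_1,z_2,z_3$. If a linear map $f\colon\cU_\K(\mf s)\to\n$ satisfied \eqref{eq:key}, the coefficients $\phi_j$ of $y_j$ in its component of degree zero would contradict Lemma \ref{lem:homothety}. Thus \eqref{eq:key} has no solution.

We now pass from $C$ to $A$. Choose a maximal ideal $\mf m\subset A$ and local parameters $x_1,\dots,x_d\in\mf m$. For $\mf a=(x_3,\dots,x_d)+\mf m^3$ we have $A/\mf a=C$. Write $\bar a$ for the class of $a$ in $C$, and put
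\[
\g=\big\{(\xi,X)\in\mf d\times\g_C\ \big|\ \overline{\xi(a)}=X(\bar a)\text{ for all }a\in A\big\}.
\]
Define $\h$ from $\h_C$ in the same way. These are Lie-Rinehart algebras over $A$ with anchor $(\xi,X)\mapsto\xi$, and \eqref{eq:model} induces an $A$-linearly split extension $0\to\n\to\g\to\h\to0$.

Let $\mf s$ act trivially on $x_3,\dots,x_d$. We have $A/\mf m^6=\K[x_1,\dots,x_d]/(x_1,\dots,x_d)^6$, and $\xi\mapsto(\xi(x_j))_j$ identifies $\mf d/\mf m^6\mf d$ with $(A/\mf m^6)^d$. So there are $\xi_i\in\mf m\mf d$ which induce $J_i$ on $A/\mf m^6$. Then $\tilde J_i=(\xi_i,J_i)$ belongs to $\g$, and the derivations
\[
[\xi_i,\xi_j]-\textstyle\sum_k\epsilon_{ijk}\xi_k\qquad\text{and}\qquad\sum_i\mu_i\xi_i
\]
lie in $\mf m^6\mf d\subseteq\mf a^2\mf d$. Since $\mf a\mf d\times0\subseteq\g$, we have $\mf a^2\mf d\times0\subseteq\mf a\g$. Modulo $\mf a\g$, the $\tilde J_i$ therefore satisfy the relations of $\mf s$, as well as $\sum\mu_i\tilde J_i=q$.

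The anchor of $\g$ preserves $\mf a$, so $\mf aU$ is a two-sided ideal of $U=\cU(\g)$. We obtain an algebra map $\cU_\K(\mf s)\to U/\mf aU$ with $J_i\mapsto\tilde J_i$. If the extension decomposed, the map $f$ of Lemma \ref{lem:f} would factor through $U/\mf aU$, because $\mf a\n=0$. It would then give a solution of \eqref{eq:key}, which is impossible.
\end{proof}

\appendix

\section{Two technical proofs}\label{sec:tech}

\subsection{Proof of Proposition \ref{prop:unit}}\label{ssec:unit}
Let $\K$ be a field, $T$ the algebra of upper triangular $2\times2$ matrices, and $\chi\colon T\to\K$ the character $a\mapsto a_{11}$.

The algebra $H=\End_\K(T)$ is a left bialgebroid over $T$. Its source $s_H$ and target $t_H$ are left and right multiplication, and $\eps(f)=f(1)$. We identify $H\diamond H$ with $\Hom(T\ot T,T)$ through $(f\ot g)(x\ot y)=f(x)g(y)$; then $\Delta(f)(x\ot y)=f(xy)$. Regard $T^*$ as the space of scalar-valued maps in $H$. Then $H=t_H(T)\ot T^*$, so $H\ot_{T^{\mathrm{op}}}H=H\ot T^*$. The map $\beta$ sends $f\ot\lambda$ to $x\ot y\mapsto f(x)\lambda(y)$, so it is bijective, and $H$ is left Hopf.

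Put $A=\K\times T$ and $U=\K p\times\K q\times H$, where $p$ and $q$ are idempotents. Define
\begin{gather*}
s(\lambda,a)=\lambda p+\lambda q+s_H(a),\qquad t(\lambda,a)=\lambda p+\chi(a)q+t_H(a),\\
\Delta(p)=p\ot p,\qquad\Delta(q)=p\ot q+q\ot1_H,\qquad\eps(p)=(1,0),\qquad\eps(q)=0,
\end{gather*}
and keep $\Delta$ and $\eps$ on $H$. We have
\[
U\diamond U=\K(p\ot p)\oplus\K(p\ot q)\oplus(\K q\diamond H)\oplus(H\diamond H).
\]
Both $s_H(\ker\chi)H$ and $t_H(\ker\chi)H$ equal $\Hom(T,\ker\chi)$. So $q\ot f\mapsto\chi f$ identifies each of $\K q\diamond H$ and $\K q\oop H$ with $T^*$. In particular, $q\ot s_H(a)=\chi(a)\,q\ot1_H=q\ot t_H(a)$ in $U\diamond U$.

This shows that $\Delta$ takes values in $U\times_AU$, and that $\Delta s=s\ot1$ and $\Delta t=1\ot t$. The elements $\Delta(p)$, $\Delta(q)$, $\Delta(1_H)$ are orthogonal idempotents with sum $1\ot1$, so $\Delta$ is an algebra map. Coassociativity and counitality are immediate on $p$ and $q$. The counit factors through the product bialgebroid $V=\K p\times H$, so it satisfies the remaining axioms. Thus $U$ is a left bialgebroid, and the projection $U\to V$ is a morphism.

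No non-zero $x\in T$ satisfies $x\ker\chi=0$. Hence $t_H(\ker\chi)$ generates $H$ as a left ideal, and $H\oop\K q=0$. Therefore
\[
U\oop U=\K(p\ot p)\oplus\K(q\ot q)\oplus(\K q\oop H)\oplus(H\oop H).
\]
We have $\beta(p\ot p)=p\ot p$, $\beta(q\ot q)=p\ot q$, and $\beta(q\ot f)=q\ot f$. So $\beta$ maps the four summands bijectively onto those of $U\diamond U$, and $U$ is left Hopf.

The inclusion $\gamma\colon V\to U$ is a coring section, with $\gamma(1)=1-q$. The element $s(1,0)\,t(0,1)$ equals $q$ in $U$ and vanishes in $V$. In any crossed product $R\#_\sigma V$ it becomes $s(1,0)\#t(0,1)=1\#s(1,0)t(0,1)=0$. So no crossed product is isomorphic to $U$ as an $\Ae$-ring. \qed

\subsection{Proof of Lemma \ref{lem:homothety}}\label{ssec:homothety}
Suppose that such forms exist. Comparing coefficients gives
\begin{equation}\label{eq:coeff}
\phi_i(J_iu)=\eps(u),\qquad\phi_i(J_ju)+\phi_j(J_iu)=0\quad(i\neq j).
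\end{equation}
We may therefore put
\begin{gather*}
p_1=\phi_2(J_3J_1)=-\phi_3(J_2J_1),\qquad p_2=\phi_3(J_1J_2)=-\phi_1(J_3J_2),\\
p_3=\phi_1(J_2J_3)=-\phi_2(J_1J_3).
\end{gather*}
Apply $\phi_1$ to $J_2J_3-J_3J_2=J_1$, and permute the indices cyclically. This gives
\begin{equation}\label{eq:pairs}
p_2+p_3=p_3+p_1=p_1+p_2=1.
\end{equation}
In $\cU_\K(\mf s)$ we have
\[
J_2J_1J_2=J_1J_2^2-J_3J_2,\qquad J_1^2J_2=J_2J_1^2+J_3J_1+J_1J_3.
\]
Also $\phi_1(J_1J_2^2)=\phi_2(J_2J_1^2)=0$ by the first identity in \eqref{eq:coeff}. The second identity, with $u=J_1J_2$, now yields
\[
0=\phi_1(J_2J_1J_2)+\phi_2(J_1^2J_2)=p_2+p_1-p_3.
\]
By \eqref{eq:pairs}, $p_3=1$ and then $p_1=p_2=0$. Hence $1=p_1+p_2=0$, contradicting $\K\neq0$. \qed

\begin{thebibliography}{BCM}

\bibitem[BKS]{BKS} X.~Bekaert, N.~Kowalzig, and P.~Saracco, \emph{Universal enveloping algebras of Lie-Rinehart algebras: crossed products, connections, and curvature}, arXiv:2208.00266.

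\bibitem[BCM]{BCM} R.~J.~Blattner, M.~Cohen, and S.~Montgomery, \emph{Crossed products and inner actions of Hopf algebras}, Trans. Amer. Math. Soc. \textbf{298} (1986), 671--711.

\bibitem[BB]{BB} G.~B\"ohm and T.~Brzezi\'nski, \emph{Cleft extensions of Hopf algebroids}, Appl. Categ. Structures \textbf{14} (2006), 431--469; corrected version arXiv:math/0510253.

\bibitem[Co]{Cohn} P.~M.~Cohn, \emph{A remark on the Birkhoff-Witt theorem}, J. London Math. Soc. \textbf{38} (1963), 197--203.

\bibitem[Do]{Doi} Y.~Doi, \emph{Algebras with total integrals}, Comm. Algebra \textbf{13} (1985), 2137--2159.

\bibitem[DT]{DT} Y.~Doi and M.~Takeuchi, \emph{Cleft comodule algebras for a bialgebra}, Comm. Algebra \textbf{14} (1986), 801--817.

\bibitem[DoTa]{DoTa} V.~Dotsenko and P.~Tamaroff, \emph{Endofunctors and Poincar\'e-Birkhoff-Witt theorems}, Int. Math. Res. Not. IMRN (2021).

\bibitem[HS1]{HS1} X.~Han and P.~Schauenburg, \emph{Hopf Galois extensions of Hopf algebroids}, arXiv:2406.11058.

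\bibitem[HS2]{HS2} X.~Han and P.~Schauenburg, \emph{Cleft extensions for Hopf algebroids without antipodes}, arXiv:2608.14064.

\bibitem[KK]{KK} N.~Kowalzig and U.~Kr\"ahmer, \emph{Duality and products in algebraic (co)homology theories}, J. Algebra \textbf{323} (2010), 2063--2081.

\bibitem[LOV]{LOV} T.~Lambre, C.~Ospel, and P.~Vanhaecke, \emph{Poisson enveloping algebras and the Poincar\'e-Birkhoff-Witt theorem}, arXiv:1601.01528.

\bibitem[LSX]{LSX} C.~Laurent-Gengoux, M.~Sti\'enon, and P.~Xu, \emph{Poincar\'e-Birkhoff-Witt isomorphisms and Kapranov dg-manifolds}, arXiv:1408.2903.

\bibitem[Ri]{Rin} G.~S.~Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

\bibitem[Sch]{Sch} P.~Schauenburg, \emph{Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras)}, in: New trends in Hopf algebra theory, Contemp. Math. \textbf{267}, Amer. Math. Soc., 2000, 273--299.

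\end{thebibliography}

\end{document}
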